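\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\Sc}{\mathbf{S}}
\newcommand*{\pp}{\mathbf{p}}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Cancellation in the full range of exponents]{Cancellation for the simplex Hilbert transform in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the simplex Hilbert transform of degree $n\geq 3$, truncated to $N$ scales, has norm $O(N^{1-2^{2-n}})$ for every H\"older tuple of finite exponents.
The previously known power saving tends to zero at the boundary of this range.
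Up to a factor $N^{\eps}$, our bound also holds for maximal truncations and at the endpoint $L^{1,\infty}$.
Together with some examples, this determines all exponents for which cancellation occurs.
For general Calder\'on--Zygmund kernels the same estimates hold with the power $1-2^{1-n}$.
The proof rests on an $L^{2}$ estimate off a fiberwise exceptional set, which lowers the degree and leaves the exponents unchanged.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}
For a vector $x$ let $\Sigma x$ be the sum of its coordinates, and let $x_{(i)}$ be the vector obtained by deleting $x_{i}$.
The simplex form of degree $n$ with kernel $\rho$ acts on functions on $\R^{n}$ by
\[
\Lambda_{\rho}(F_{0},\dots,F_{n})
:=\int_{\R^{n+1}}\prod_{i=0}^{n}F_{i}(x_{(i)})\,\rho(\Sigma x)\dif x .
\]
Fix a Calder\'on--Zygmund kernel $K$ on $\R$, so that $\hat K$ is bounded, $|K(t)|\lesssim|t|^{-1}$, and $|K'(t)|\lesssim|t|^{-2}$.
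Fix also a smooth even function $\phi$, supported in $\{1\leq|t|\leq4\}$, whose dyadic dilates add up to $1$ off the origin.
For $k\in\Z$ and a finite interval $\Sc\subset\Z$ put
\[
\psi_{k}(t):=\phi(2^{-k}t)K(t),\qquad
\psi_{\Sc}:=\sum_{k\in\Sc}\psi_{k},\qquad
\Lambda_{\Sc}:=\Lambda_{\psi_{\Sc}}.
\]
The choice $K(t)=1/t$ gives the \emph{truncated simplex Hilbert transform}.

We call $\pp=(p_{0},\dots,p_{n})$ a \emph{H\"older tuple} if $1<p_{i}<\infty$ and $\sum_{i}1/p_{i}=1$.
H\"older's inequality on the hyperplanes $\Sigma x=t$ gives
\begin{equation}
\label{eq:trivial}
|\Lambda_{\rho}(F_{0},\dots,F_{n})|\leq\|\rho\|_{1}\prod_{i=0}^{n}\|F_{i}\|_{p_{i}},
\end{equation}
so the norm of $\Lambda_{\Sc}$ is $O(|\Sc|)$.
Following work of Tao \cite{Tao}, Zorin-Kranich \cite{ZK} improved this to $o(|\Sc|)$.
For $K(t)=1/t$, Durcik, Kova\v{c}, and Thiele \cite{DKT} obtained the bound $O(|\Sc|^{1-2^{1-n}})$ at the tuple $(2^{n},2^{n},2^{n-1},\dots,4,2)$ and its permutations.
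Interpolation with \eqref{eq:trivial} then gives a power saving at every H\"older tuple.
That saving is at most $2\min_{i}1/p_{i}$, so it disappears at the boundary of the range.
In degree $2$, bounds uniform in $\Sc$ were recently proved for $K(t)=1/t$, first at the tuple $(3,3,3)$ in \cite{OAI} and then at all H\"older tuples by Li, Liu, Wang, and Wu \cite{LLWW}.

Our first result gives, in every degree, a saving that does not depend on the exponents.
\begin{theorem}
\label{thm:main}
Let either
\begin{enumerate}
\item $n\geq3$, $K(t)=1/t$, and $\gamma=2^{2-n}$, or
\item $n\geq2$, $K$ be any Calder\'on--Zygmund kernel, and $\gamma=2^{1-n}$.
\end{enumerate}
Then for every H\"older tuple $\pp$ we have
\[
|\Lambda_{\Sc}(F_{0},\dots,F_{n})|\lesssim_{\pp}|\Sc|^{1-\gamma}\prod_{i=0}^{n}\|F_{i}\|_{p_{i}}.
\]
\end{theorem}
Here and below implicit constants may depend on $n$, $K$, and $\phi$, but not on $\Sc$.
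The substitutions in \cite[Appendix A]{ZK} carry Theorem~\ref{thm:main} over to multilinear Hilbert transforms and their maximally modulated variants.

The cancellation persists on the boundary of the H\"older range in the weak sense.
The form $\Lambda_{\rho}$ is the pairing of $F_{n}$ with the function
\[
T_{\rho}(F_{0},\dots,F_{n-1})(y):=\int_{\R}\prod_{i=0}^{n-1}F_{i}(y_{(i)},z)\,\rho(\Sigma y+z)\dif z,
\qquad y\in\R^{n}.
\]
Write $T_{\Sc}:=T_{\psi_{\Sc}}$ and $T^{*}_{\Sc}:=\max_{J\subset\Sc}|T_{J}|$, where the maximum is taken pointwise over all subintervals $J$.
\begin{theorem}
\label{thm:endpoint}
Let $n$, $K$, and $\gamma$ be as in Theorem~\ref{thm:main} and let $\eps>0$.
Let $1<p_{0},\dots,p_{n-1}<\infty$ and $1/p:=\sum_{i<n}1/p_{i}$.
If $p=1$, then
\[
\|T^{*}_{\Sc}(F_{0},\dots,F_{n-1})\|_{1,\infty}
\lesssim_{\eps,p_{0},\dots,p_{n-1}}|\Sc|^{1-\gamma+\eps}\prod_{i=0}^{n-1}\|F_{i}\|_{p_{i}}.
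\]
If $p>1$, then the same estimate holds with the $L^{p}$ norm on the left-hand side.
\end{theorem}
To our knowledge, not even the bound $o(|\Sc|)$ was available at this endpoint for $n\geq3$.
The ranges in both theorems are optimal for $K(t)=1/t$, see Appendix~\ref{sec:boundary}.
The norm of $\Lambda_{\Sc}$ grows linearly in $|\Sc|$ as soon as one exponent is infinite.
So does the weak type norm of $T_{\Sc}$ when one input exponent is infinite, and for $p<1$ the operator $T_{\Sc}$ is not of weak type at all.

We do not claim that the powers of $|\Sc|$ are optimal.
The natural conjecture is that Theorem~\ref{thm:main} holds with $\gamma=1$ in every degree.
We have not been able to prove or disprove it, and our saving still decays exponentially in $n$.

Both theorems are proved by induction on $n$.
As in \cite{DKT}, each step uses the Cauchy--Schwarz inequality and halves the saving.
When the square of $T_{\Sc}$ is expanded, the coarser of the two kernels is almost constant at the scale of the finer one, and freezing it leaves a form of degree $n-1$.
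This is the mechanism behind Walsh's reducible functions \cite{Wal}, and the dual functions in \cite{ZK} play a similar role.
Used on its own, squaring doubles the exponents of the remaining functions, which restricts the range.
We first discard each function at those scales at which its averages in the variable $z$ are too large.
This does not change $T_{\Sc}$ off a small set, and afterwards the second copy of each function costs only a constant.
Hence the form of degree $n-1$ can be estimated with the \emph{original} exponents.
Fiberwise Calder\'on--Zygmund decompositions were introduced by Bernicot \cite{Ber}, and the use of $L^{2}$ estimates for weak type bounds goes back to Fefferman \cite{Fef} and Christ \cite{Chr}.

Section~\ref{sec:stopped} introduces the forms to which the induction applies, and Section~\ref{sec:square} contains the main estimate.
The induction is carried out in Section~\ref{sec:induction}.
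It starts from \cite{LLWW} in case (1), and from classical Calder\'on--Zygmund theory in case (2).

\section{Stopped forms}
\label{sec:stopped}
By a \emph{stopping time} we mean any measurable function $\R^{n}\to\Z\cup\{\pm\infty\}$.
Given stopping times $\tau_{0},\dots,\tau_{n}$, define the \emph{stopped form}
\[
\Lambda^{\tau}_{\Sc}(F_{0},\dots,F_{n})
:=\sum_{k\in\Sc}\Lambda_{\psi_{k}}(F_{0}1_{\tau_{0}\leq k},\dots,F_{n}1_{\tau_{n}\leq k}).
\]
The operator $T^{\tau}_{\Sc}$ is defined in the same way from $\tau_{0},\dots,\tau_{n-1}$.
For $I\subset\{0,\dots,n\}$ and a H\"older tuple $\pp$ let $A^{I}_{n}(\pp,N)$ be the least constant such that
\[
|\Lambda^{\tau}_{\Sc}(F_{0},\dots,F_{n})|\leq A^{I}_{n}(\pp,N)\prod_{i=0}^{n}\|F_{i}\|_{p_{i}}
\]
whenever $|\Sc|\leq N$ and $\tau_{i}\equiv-\infty$ for all $i\notin I$.
It is finite by \eqref{eq:trivial}.
We write $A_{n}$, $A_{n}^{0}$, and $A_{n}^{*}$ in the cases $I=\emptyset$, $I=\{0\}$, and $I=\{0,\dots,n\}$, respectively.

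A permutation of the coordinates of $x$ permutes the roles of the functions, so all indices play the same part.
Note also that
\begin{equation}
\label{eq:stopped-max}
|\Lambda^{\tau}_{\Sc}(F_{0},\dots,F_{n})|\leq\int_{\R^{n}}|F_{n}|\max_{J\subset\Sc}|T^{\tau}_{J}(F_{0},\dots,F_{n-1})|.
\end{equation}
Thus, after exchanging the indices $0$ and $n$, a bound for $T^{*}_{\Sc}$ with values in $L^{p_{0}'}$ gives a bound for $A_{n}^{0}$.
Conversely, every subinterval of $\Sc$ is a difference of two final segments of $\Sc$.
Choosing the best final segment by means of $\tau_{n}$, we obtain
\begin{equation}
\label{eq:max-stopped}
\|T^{*}_{\Sc}(F_{0},\dots,F_{n-1})\|_{p_{n}'}\leq2A_{n}^{*}(\pp,|\Sc|)\prod_{i<n}\|F_{i}\|_{p_{i}}.
\end{equation}

We need two standard tools, and include their proofs.
The first is a version of the Rademacher--Menshov inequality.
\begin{lemma}
\label{lem:RM}
Let $1\leq q<\infty$ and $b>1/q$.
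If $\|\sum_{k\in J}v_{k}\|_{q}\leq B|J|^{b}$ for all intervals $J\subset\Sc$, then
\[
\Big\|\max_{J\subset\Sc}\Big|\sum_{k\in J}v_{k}\Big|\Big\|_{q}\lesssim_{b,q}B|\Sc|^{b}.
\]
\end{lemma}
\begin{proof}
Every interval $J$ is a disjoint union of dyadic blocks of integers, at most two of each length.
There are at most $2^{-j}|\Sc|$ blocks of length $2^{j}$ in $\Sc$.
Estimating the maximum over these blocks by the $\ell^{q}$ norm, we bound the left-hand side by
\[
2\sum_{1\leq2^{j}\leq|\Sc|}(2^{-j}|\Sc|)^{1/q}B2^{jb}\lesssim_{b,q}B|\Sc|^{b}.\qedhere
\]
\end{proof}

The second is interpolation of restricted weak type estimates, as in \cite{MTT}.
\begin{lemma}
\label{lem:interpolation}
Let $\Lambda$ be an $(n+1)$-linear form that is bounded at every H\"older tuple, and let $B>0$.
Suppose that for every $0<\delta<1/2$ there is a constant $C_{\delta}$ with the following property.
Whenever $|F_{i}|\leq1_{E_{i}}$ and $0<|E_{i}|<\infty$, there are an index $j$ with $|E_{j}|=\max_{i}|E_{i}|$ and a set $\Omega$ with $|\Omega|\leq|E_{j}|/2$ such that
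\begin{equation}
\label{eq:restricted}
|\Lambda(F_{0},\dots,F_{j}1_{\Omega^{c}},\dots,F_{n})|
\leq C_{\delta}B\,(\min_{i}|E_{i}|)^{1-\delta}(\max_{i}|E_{i}|)^{\delta}.
\end{equation}
Then the norm of $\Lambda$ at any H\"older tuple $\pp$ is at most $CB$, where $C$ depends only on $\pp$ and the constants $C_{\delta}$.
\end{lemma}
\begin{proof}
Replace $F_{j}$ by $F_{j}1_{\Omega}$ and $E_{j}$ by $E_{j}\cap\Omega$, apply the hypothesis again, and continue in this way, stopping if a null set appears.
In any $n+1$ consecutive steps $\max_{i}|E_{i}|$ is at least halved, and $\min_{i}|E_{i}|$ never increases.
Hence the bounds add up geometrically, while the remainder tends to $0$ because $\Lambda$ is bounded.
After enlarging $C_{\delta}$ we may therefore assume that \eqref{eq:restricted} holds with $\Omega=\emptyset$.

Now let $F_{i}\in L^{p_{i}}$ and $\delta:=\frac12\min_{i}1/p_{i}$.
Let $F_{i}^{\#}$ be the decreasing rearrangement of $|F_{i}|$, and for $m\in\Z$ let $F_{i,m}$ be the restriction of $F_{i}$ to the set
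\[
\{F_{i}^{\#}(2^{m+1})<|F_{i}|\leq F_{i}^{\#}(2^{m})\},
\]
which has measure at most $2^{m+1}$.
Then $F_{i}=\sum_{m}F_{i,m}$, and the sequence $c_{i,m}:=2^{m/p_{i}}F_{i}^{\#}(2^{m})$ has $\ell^{p_{i}}$ norm $O(\|F_{i}\|_{p_{i}})$.
With $d:=\max_{i}m_{i}-\min_{i}m_{i}$ we have $\sum_{i}m_{i}/p_{i}\geq\min_{i}m_{i}+2\delta d$, so that
\[
|\Lambda(F_{0,m_{0}},\dots,F_{n,m_{n}})|\lesssim C_{\delta}B\,2^{-\delta d}\prod_{i}c_{i,m_{i}}.
\]
Sum in $m_{0}$ by H\"older's inequality, keeping the differences $m_{i}-m_{0}$ fixed, and then sum over the differences.
\end{proof}

\section{The square estimate}
\label{sec:square}
In the following estimate the exponents of the $n$ input functions form a H\"older tuple for the form of degree $n-1$.
\begin{proposition}
\label{prop:square}
Let $n\geq2$, let $\pp=(p_{0},\dots,p_{n-1})$ be a H\"older tuple, and let $I\subset\{0,\dots,n-1\}$.
For $0\leq i<n$ let $F_{i}\in L^{p_{i}}(\R^{n})$, let $\lambda_{i}>0$, and let $\sigma_{i}$ be a stopping time.
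Assume that $|F_{i}|^{p_{i}}\leq\lambda_{i}$ and $\sigma_{i}\equiv-\infty$ for $i\notin I$.
Then there is a set $\Omega\subset\R^{n}$ with
\begin{equation}
\label{eq:Omega}
|\Omega|\lesssim\sum_{i\in I}\lambda_{i}^{-1}\|F_{i}\|_{p_{i}}^{p_{i}}
\end{equation}
such that for every finite interval $J\subset\Z$ we have
\[
\int_{\Omega^{c}}|T^{\sigma}_{J}(F_{0},\dots,F_{n-1})|^{2}
\lesssim|J|\big(1+A^{I}_{n-1}(\pp,|J|)\big)\prod_{i<n}\lambda_{i}^{1/p_{i}}\|F_{i}\|_{p_{i}}.
\]
\end{proposition}

\begin{proof}
We write the argument of $F_{i}$ as $(v,z)\in\R^{n-1}\times\R$.
For $i\in I$ put
\[
\kappa_{i}(v,z):=1+\sup\Big\{l\in\Z:\int_{|w-z|\leq2^{l+4}}|F_{i}(v,w)|^{p_{i}}\dif w>2^{l}\lambda_{i}\Big\},
\]
where $\sup\emptyset=-\infty$, and let $\tau_{i}:=\max(\sigma_{i},\kappa_{i})$.
For $i\notin I$ let $\tau_{i}:\equiv-\infty$.
Set
\[
F_{i,k}:=F_{i}1_{\tau_{i}\leq k},
\qquad
V_{k}:=T_{\psi_{k}}(F_{0,k},\dots,F_{n-1,k}).
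\]
For all $i$, $l$, $v$, and every interval $U$ of length $2^{l+4}$ we have
\begin{equation}
\label{eq:density}
\int_{U}|F_{i,l}(v,w)|^{p_{i}}\dif w\leq2^{l+4}\lambda_{i}.
\end{equation}
For $i\notin I$ this follows from the pointwise bound on $F_{i}$.
For $i\in I$ the integral vanishes unless $U$ contains a point $z$ with $\kappa_{i}(v,z)\leq l$.
In that case $U\subset\{|w-z|\leq2^{l+4}\}$, and \eqref{eq:density} follows from the definition of $\kappa_{i}$.

Let $M$ be the centered Hardy--Littlewood maximal operator on $\R$ and put
\[
\Omega:=\bigcup_{i\in I}\big\{y\in\R^{n}:M\big(|F_{i}(y_{(i)},\cdot)|^{p_{i}}\big)(-\Sigma y)>\lambda_{i}/64\big\}.
\]
The maps $y\mapsto(y_{(i)},-\Sigma y)$ preserve Lebesgue measure, so the weak type $(1,1)$ inequality on each fiber gives \eqref{eq:Omega}.
Suppose that $y\notin\Omega$ and $\psi_{k}(\Sigma y+z)\neq0$, so that $|\Sigma y+z|\leq2^{k+2}$.
For every $l\geq k$ the interval $\{|w-z|\leq2^{l+4}\}$ is then contained in the interval of length $2^{l+6}$ centered at $-\Sigma y$.
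Hence $\kappa_{i}(y_{(i)},z)\leq k$ for all $i\in I$.
This shows that
\[
T^{\sigma}_{J}(F_{0},\dots,F_{n-1})=\sum_{k\in J}V_{k}
\quad\text{on }\Omega^{c}.
\]

We estimate the right-hand side on all of $\R^{n}$.
With $J_{l}:=\{k\in J:k\leq l\}$ we have
\begin{equation}
\label{eq:expand}
\Big\|\sum_{k\in J}V_{k}\Big\|_{2}^{2}
=2\operatorname{Re}\sum_{l\in J}\sum_{k\in J_{l}}\langle V_{k},V_{l}\rangle-\sum_{l\in J}\|V_{l}\|_{2}^{2}
\leq2\sum_{l\in J}\Big|\sum_{k\in J_{l}}\langle V_{k},V_{l}\rangle\Big|.
\end{equation}
Fix $l\in J$, and for $z,u\in\R$ define functions on $\R^{n-1}$ by
\[
G_{i}^{z,u}(v):=F_{i}(v,z)\overline{F_{i,l}(v,z+u)}.
\]
H\"older's inequality in $(z,u)$, followed by \eqref{eq:density} in the variable $u$, gives
\begin{align}
Q_{l}&:=2^{-l}\int_{|u|\leq2^{l+3}}\int_{\R}\prod_{i<n}\|G_{i}^{z,u}\|_{p_{i}}\dif z\dif u\notag\\
&\leq\prod_{i<n}\Big(\int_{\R^{n}}|F_{i}(v,z)|^{p_{i}}\,2^{-l}\int_{|u|\leq2^{l+3}}|F_{i,l}(v,z+u)|^{p_{i}}\dif u\dif v\dif z\Big)^{1/p_{i}}\notag\\
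&\leq16\prod_{i<n}\lambda_{i}^{1/p_{i}}\|F_{i}\|_{p_{i}}.
\label{eq:Q}
\end{align}
Let $k\leq l$ and abbreviate $t=\Sigma y+z$.
Then $\langle V_{k},V_{l}\rangle$ equals
\[
\int_{|u|\leq2^{l+3}}\int_{\R}\int_{\R^{n}}
\prod_{i<n}\big(G_{i}^{z,u}1_{\tau_{i}(\cdot,z)\leq k}\big)(y_{(i)})\,
\psi_{k}(t)\overline{\psi_{l}(t+u)}\dif y\dif z\dif u.
\]
The restriction on $u$ comes from the supports of the two kernels.
This integral converges absolutely by \eqref{eq:trivial} in degree $n-1$ and \eqref{eq:Q}.
In particular $V_{l}\in L^{2}$, which justifies \eqref{eq:expand}.

Since $|\psi_{l}'|\lesssim2^{-2l}$, on the support of $\psi_{k}$ we have
\[
\psi_{l}(t+u)=\psi_{l}(u)+O(2^{k-2l}).
\]
By \eqref{eq:trivial} in degree $n-1$ the error term contributes $O(2^{k-l}Q_{l})$, and the sum of these contributions over $k\in J_{l}$ is $O(Q_{l})$.
The main terms add up to
\[
\int_{|u|\leq2^{l+3}}\overline{\psi_{l}(u)}\int_{\R}
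\Big[\sum_{k\in J_{l}}\int_{\R^{n}}\prod_{i<n}\big(G_{i}^{z,u}1_{\tau_{i}(\cdot,z)\leq k}\big)(y_{(i)})\,\psi_{k}(\Sigma y+z)\dif y\Big]\dif z\dif u.
\]
After the translation $y_{0}\mapsto y_{0}-z$, the bracket is a stopped form of degree $n-1$ applied to translates of the functions $G_{i}^{z,u}$.
Its stopping times with indices outside $I$ equal $-\infty$.
So the bracket is bounded by $A^{I}_{n-1}(\pp,|J|)\prod_{i}\|G_{i}^{z,u}\|_{p_{i}}$.
Since $|\psi_{l}|\lesssim2^{-l}$, we obtain
\[
\Big|\sum_{k\in J_{l}}\langle V_{k},V_{l}\rangle\Big|\lesssim\big(1+A^{I}_{n-1}(\pp,|J|)\big)Q_{l}.
\]
Together with \eqref{eq:expand} and \eqref{eq:Q} this proves the proposition.
\end{proof}

\section{Induction on the degree}
\label{sec:induction}
From now on implicit constants may also depend on the Lebesgue exponents and on the powers of $N$.
Consider the following two statements.
\begin{align*}
\mathrm{P}_{n}(a)&:\quad A_{n}^{0}(\pp,N)\lesssim N^{a}\quad\text{for every H\"older tuple with }p_{0}<2,\\
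\mathrm{P}^{*}_{n}(a)&:\quad A_{n}^{*}(\pp,N)\lesssim N^{a}\quad\text{for every H\"older tuple.}
\end{align*}

\begin{proposition}
\label{prop:step}
Let $n\geq2$, $a\geq0$, and $b:=(1+a)/2$.
\begin{enumerate}
\item If $\mathrm{P}_{n-1}(a)$ holds, then $A_{n}(\pp,N)\lesssim N^{b}$ for every H\"older tuple, and $\mathrm{P}_{n}(b)$ holds.
\item If $a>0$ and $\mathrm{P}^{*}_{n-1}(a)$ holds, then $\mathrm{P}^{*}_{n}(b)$ holds, and for every H\"older tuple $(p_{0},\dots,p_{n-1})$ we have
\begin{equation}
\label{eq:weak}
\|T^{*}_{\Sc}(F_{0},\dots,F_{n-1})\|_{1,\infty}\lesssim|\Sc|^{b}\prod_{i<n}\|F_{i}\|_{p_{i}}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We verify the hypothesis of Lemma~\ref{lem:interpolation} for $\Lambda_{\Sc}$ with $B=|\Sc|^{b}$.
Let $|F_{i}|\leq1_{E_{i}}$ and $0<\delta<1/2$.
By symmetry we may assume that $E_{0}$ has the smallest and $E_{n}$ the largest measure.
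Apply Proposition~\ref{prop:square} with $I=\{0\}$, $\sigma_{i}\equiv-\infty$, and
\begin{equation}
\label{eq:parameters}
\frac1{p_{0}}=1-\delta,\quad\lambda_{0}=C\frac{|E_{0}|}{|E_{n}|},
\qquad
\frac1{p_{i}}=\frac{\delta}{n-1},\quad\lambda_{i}=C\quad(1\leq i<n).
\end{equation}
We have $\lambda_{i}^{-1}\|F_{i}\|_{p_{i}}^{p_{i}}\leq|E_{n}|/C$ for every $i<n$.
So \eqref{eq:Omega} gives $|\Omega|\leq|E_{n}|/2$ if the constant $C\geq1$ is large enough.
Moreover,
\[
|E_{n}|\prod_{i<n}\lambda_{i}^{1/p_{i}}\|F_{i}\|_{p_{i}}
\leq C|E_{n}|\Big(\frac{|E_{0}|^{2}}{|E_{n}|}\Big)^{1-\delta}|E_{n}|^{\delta}
=C\big(|E_{0}|^{1-\delta}|E_{n}|^{\delta}\big)^{2}.
\]
Since $p_{0}<2$, the hypothesis $\mathrm{P}_{n-1}(a)$ applies, and we obtain
\begin{align*}
|\Lambda_{\Sc}(F_{0},\dots,F_{n-1},F_{n}1_{\Omega^{c}})|
&\leq|E_{n}|^{1/2}\|T_{\Sc}(F_{0},\dots,F_{n-1})\|_{L^{2}(\Omega^{c})}\\
&\lesssim_{\delta}|\Sc|^{b}|E_{0}|^{1-\delta}|E_{n}|^{\delta}.
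\end{align*}
This is \eqref{eq:restricted}, so $A_{n}(\pp,N)\lesssim N^{b}$ for every H\"older tuple $\pp$.

If $\pp$ is such a tuple with $p_{0}<2$, then $b\geq1/2>1/p_{0}'$.
By duality and Lemma~\ref{lem:RM} with $q=p_{0}'$, the maximal truncation dual to $F_{0}$ has norm $O(|\Sc|^{b})$.
In view of \eqref{eq:stopped-max} this gives $\mathrm{P}_{n}(b)$.

(2) Now apply Proposition~\ref{prop:square} with $I=\{0,\dots,n-1\}$.
The set $\Omega$ does not depend on $J$, and $b>1/2$.
Thus Lemma~\ref{lem:RM} in $L^{2}(\Omega^{c})$ gives
\begin{equation}
\label{eq:max-square}
\int_{\Omega^{c}}\max_{J\subset\Sc}|T^{\sigma}_{J}(F_{0},\dots,F_{n-1})|^{2}
\lesssim|\Sc|^{2b}\prod_{i<n}\lambda_{i}^{1/p_{i}}\|F_{i}\|_{p_{i}}
\end{equation}
for arbitrary stopping times $\sigma_{i}$.
Use this with the parameters \eqref{eq:parameters} and combine it with \eqref{eq:stopped-max}.
The computation in part (1) shows that every stopped form $\Lambda^{\sigma}_{\Sc}$ satisfies \eqref{eq:restricted} with $B=|\Sc|^{b}$, uniformly in $\sigma_{0},\dots,\sigma_{n}$.
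Lemma~\ref{lem:interpolation} yields $\mathrm{P}^{*}_{n}(b)$.

To prove \eqref{eq:weak}, normalize $\|F_{i}\|_{p_{i}}=1$ and let $s>0$.
Take $\sigma_{i}\equiv-\infty$ and $\lambda_{i}=\lambda:=s|\Sc|^{-b}$ for all $i<n$.
By \eqref{eq:Omega}, \eqref{eq:max-square}, and Chebyshev's inequality,
\[
|\{T^{*}_{\Sc}(F_{0},\dots,F_{n-1})>s\}|\lesssim\lambda^{-1}+s^{-2}|\Sc|^{2b}\lambda=2s^{-1}|\Sc|^{b}.\qedhere
\]
\end{proof}

It remains to start the induction.
Let $\Sc=\{k_{0},\dots,k_{1}\}$ and $N=|\Sc|$.
A stopped form does not change if its stopping times are clipped to the range $\{k_{0},\dots,k_{1}+1\}$, and we assume that this has been done.
With $e(\xi):=e^{2\pi i\xi}$ and $D(\xi):=\sum_{j=0}^{N}e(-j\xi)$ we have, for all integers $m\leq N$,
\begin{equation}
\label{eq:Dirichlet}
1_{m\geq0}=\int_{0}^{1}D(\xi)e(m\xi)\dif\xi,
\qquad
\int_{0}^{1}|D|\lesssim\log(2+N).
\end{equation}
We also note that the even cutoffs $\sum_{k\in J}\phi(2^{-k}\cdot)$ have uniformly bounded variation.
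Hence $T^{*}_{\Sc}$ is dominated pointwise by a constant times the supremum of the sharp truncations to the sets $\{r<|t|<R\}$.

\begin{lemma}
\label{lem:degree1}
For every Calder\'on--Zygmund kernel, $\mathrm{P}_{1}(0)$ holds, and $\mathrm{P}^{*}_{1}(a)$ holds for all $a>0$.
\end{lemma}
\begin{proof}
The maximal truncation of $K$ is bounded on $L^{p}(\R)$ for $1<p<\infty$, see \cite[\S I.7]{Ste}.
By \eqref{eq:stopped-max}, forms of degree $1$ with only one nontrivial stopping time are therefore uniformly bounded at every H\"older tuple.
In the general case write
\[
1_{\tau_{0}\leq k}1_{\tau_{1}\leq k}
=1_{\tau_{0}\leq k}1_{\tau_{0}-\tau_{1}\geq0}+1_{\tau_{1}\leq k}1_{\tau_{1}-\tau_{0}-1\geq0}
\]
and expand the second factor of each summand by \eqref{eq:Dirichlet}.
The unimodular functions $e(\pm\xi\tau_{i})$ can be absorbed into $F_{i}$, which leaves forms with one stopping time.
Thus $A_{1}^{*}(\pp,N)\lesssim\log(2+N)$.
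\end{proof}

For the Hilbert kernel we can start in degree $2$.
Let $g$ be the centered Gaussian density of variance $31/10$ and let $\Psi_{s}(t):=-s^{-1/2}g'''(s^{-1/2}t)$.
\begin{theorem}[Li, Liu, Wang, and Wu \cite{LLWW}]
\label{thm:LLWW}
Let $n=2$ and let $\pp$ be a H\"older tuple with $p_{0},p_{1}>2$.
Then
\begin{equation}
\label{eq:LLWW-max}
\Big\|\sup_{0<r<R}|T_{t^{-1}1_{r<|t|<R}}(F_{0},F_{1})|\Big\|_{p_{2}'}\lesssim\|F_{0}\|_{p_{0}}\|F_{1}\|_{p_{1}},
\end{equation}
and for $|F_{2}|\leq1_{E}$ we have
\begin{equation}
\label{eq:LLWW-abs}
\int_{0}^{\infty}|\Lambda_{\Psi_{s}}(F_{0},F_{1},F_{2})|\frac{\dif s}{s}\lesssim\|F_{0}\|_{p_{0}}\|F_{1}\|_{p_{1}}|E|^{1/p_{2}}.
\end{equation}
\end{theorem}
The estimate \eqref{eq:LLWW-max} is \cite[Theorem A]{LLWW} in the coordinates \cite[(1.5)]{LLWW}.
For step functions, \cite[Proposition 2.3 and (2.5)]{LLWW} with constant radii bound the left-hand side of \eqref{eq:LLWW-abs} by a multiple of
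\[
\int_{\R^{2}}(\mathcal{M}1_{E})^{\theta}(\mathcal{M}|f_{0}|^{q})^{1/q}(\mathcal{M}|f_{1}|^{q})^{1/q},
\qquad q>2,\quad0<\theta<1-1/q.
\]
Here $\mathcal{M}$ is the maximal operator in the plane, and $f_{i}$ is the composition of $F_{i}$ with an area-preserving linear map.
Choosing $\max(2,p_{2}')<q<\min(p_{0},p_{1})$ and $\theta>1/p_{2}$ gives \eqref{eq:LLWW-abs} for step functions.
The general case follows by restricting $s$ to a compact subset of $(0,\infty)$ and approximating with the help of \eqref{eq:trivial}.

\begin{lemma}
\label{lem:degree2}
For $K(t)=1/t$, $\mathrm{P}_{2}(0)$ holds, and $\mathrm{P}^{*}_{2}(a)$ holds for all $a>0$.
\end{lemma}
\begin{proof}
If $p_{0}<2$, then $p_{1},p_{2}>2$.
So $\mathrm{P}_{2}(0)$ follows from \eqref{eq:LLWW-max} and \eqref{eq:stopped-max} after exchanging the indices $0$ and $2$.

For the second claim we pass to Gaussian truncations.
Put $\beta:=g''/g''(0)$ and $\alpha:=1-\sum_{l\geq0}\phi(2^{-l}\cdot)$.
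Then
\[
\tilde\psi_{k}(t):=\frac1{2g''(0)}\int_{4^{k}}^{4^{k+1}}\Psi_{s}(t)\frac{\dif s}{s}
=\frac{\beta(2^{-k-1}t)-\beta(2^{-k}t)}{t},
\]
and $\psi_{k}$ is given by the last expression with $\alpha$ in place of $\beta$.
Since $\alpha(0)=\beta(0)$, the function $\eta(t):=(\beta(t)-\alpha(t))/t$ is Schwartz, and
\[
\psi_{k}=\tilde\psi_{k}+(\eta_{k}-\eta_{k+1}),
\qquad\eta_{k}:=2^{-k}\eta(2^{-k}\cdot).
\]
We split the stopped form into two parts accordingly.

Let $|c_{k}|\leq1$.
Apply \eqref{eq:LLWW-abs} with $p_{0}=p_{1}=2/\delta$ and with the smallest of the three sets in the role of $E$.
This shows that $\sum_{k\in\Sc}c_{k}\Lambda_{\tilde\psi_{k}}$ satisfies \eqref{eq:restricted} with $B=1$ and $\Omega=\emptyset$.
By Lemma~\ref{lem:interpolation} these forms are uniformly bounded at every H\"older tuple.
By \eqref{eq:Dirichlet} with $m=k-\tau_{i}$, the first part of the stopped form equals
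\[
\int_{[0,1]^{3}}\prod_{i=0}^{2}D(\xi_{i})\sum_{k\in\Sc}e(k\Sigma\xi)\,
\Lambda_{\tilde\psi_{k}}\big(e(-\xi_{0}\tau_{0})F_{0},e(-\xi_{1}\tau_{1})F_{1},e(-\xi_{2}\tau_{2})F_{2}\big)\dif\xi,
\]
so its norm is $O(\log^{3}(2+N))$.

In the second part the sum over $k$ telescopes:
\[
\Big|\sum_{k\in\Sc}(\eta_{k}-\eta_{k+1})1_{\max_{i}\tau_{i}\leq k}\Big|
=|\eta_{\max_{i}\tau_{i}}-\eta_{k_{1}+1}|
\leq\sum_{i=0}^{2}|\eta_{\tau_{i}}|+|\eta_{k_{1}+1}|.
\]
The last summand is covered by \eqref{eq:trivial}, and by symmetry it suffices to treat $\eta_{\tau_{2}}$.
Let $r_{i}:=p_{i}/p_{2}'$ for $i=0,1$, so that $1/r_{0}+1/r_{1}=1$.
By H\"older's inequality in $z$, the contribution of $\eta_{\tau_{2}}$ is at most a constant times
\[
\int_{\R^{2}}|F_{2}(y)|\prod_{i=0}^{1}\Big(M\big(|F_{i}(y_{(i)},\cdot)|^{r_{i}}\big)(-\Sigma y)\Big)^{1/r_{i}}\dif y
\lesssim\prod_{i=0}^{2}\|F_{i}\|_{p_{i}},
\]
where we have used the maximal inequality with the exponent $p_{i}/r_{i}=p_{2}'>1$.
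Hence $A_{2}^{*}(\pp,N)\lesssim\log^{3}(2+N)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:endpoint}]
In Proposition~\ref{prop:step} we have $1-b=(1-a)/2$.
Iterating its first part, starting from $\mathrm{P}_{2}(0)$ in case (1) and from $\mathrm{P}_{1}(0)$ in case (2), gives $A_{n}(\pp,N)\lesssim N^{1-\gamma}$.
This is Theorem~\ref{thm:main}.
Iterating its second part, starting from $\mathrm{P}^{*}_{2}(\eps)$ or $\mathrm{P}^{*}_{1}(\eps)$ respectively, gives \eqref{eq:weak} and $\mathrm{P}^{*}_{n}(b)$ with $b=1-\gamma+\gamma\eps$.
The former is the case $p=1$ of Theorem~\ref{thm:endpoint}, and the latter implies the case $p>1$ by \eqref{eq:max-stopped}.
\end{proof}

\appendix
\section{Optimality of the range}
\label{sec:boundary}
Let $K(t)=1/t$, $n\geq2$, and $\Sc=\{0,\dots,N-1\}$ with $N$ large.
\begin{proposition}
\label{prop:sharp}
Let all exponents $p_{i}$ below lie in $[1,\infty]$.
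\begin{enumerate}
\item If $\sum_{i\leq n}1/p_{i}=1$ and $p_{j}=\infty$ for some $j$, then the norm of $\Lambda_{\Sc}$ on $\prod_{i}L^{p_{i}}$ is $\gtrsim N$, even if all $F_{i}$ with $i\neq j$ are indicator functions.
\item If $1/p:=\sum_{i<n}1/p_{i}>1$, then $T_{\Sc}$ is not bounded from $\prod_{i<n}L^{p_{i}}$ to $L^{p,\infty}$.
\item If $1/p:=\sum_{i<n}1/p_{i}\in(0,1]$ and $p_{j}=\infty$ for some $j<n$, then the norm of $T_{\Sc}$ from $\prod_{i<n}L^{p_{i}}$ to $L^{p,\infty}$ is $\gtrsim N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $R:=2^{N}$.
The kernel $\psi_{\Sc}$ is supported in $\{1\leq|t|\leq2R\}$, is $O(1/|t|)$, and equals $1/t$ for $4\leq|t|\leq R/2$.

The first two claims follow from a familiar example.
For $0<h\leq1$ and $i<n$ let $F_{i}$ be the indicator function of $[-R,R]^{n-1}\times[0,h]$.
Then
\[
T_{\Sc}(F_{0},\dots,F_{n-1})(y)\geq\frac{h}{\Sigma y+1}
\quad\text{if }y\in[-R,R]^{n}\text{ and }4\leq\Sigma y\leq R/2-1,
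\]
while $\prod_{i<n}\|F_{i}\|_{p_{i}}=(h(2R)^{n-1})^{1/p}$ with $1/p=\sum_{i<n}1/p_{i}$.
Letting $h\to0$ proves (2).
In (1) we may assume $j=n$, so that $p=1$.
For $h=1$ we have $\|T_{\Sc}(F_{0},\dots,F_{n-1})\|_{1}\gtrsim NR^{n-1}$, which proves (1).

For $p>1$, claim (3) follows from (1), because $\int_{E}|f|\lesssim\|f\|_{p,\infty}|E|^{1/p'}$.
Let now $p=1$, and assume by symmetry that $j=0$.
We encode $y_{0}$ in the fractional part $\{z\}$ of $z$.
Put
\[
E:=\{(y_{0},z):|z|\leq(n+2)R,\ |y_{0}-R\{z\}|\leq1/2\}
\]
and
\begin{align*}
F_{0}(y_{(0)},z)&:=\operatorname{sgn}(R\{z\}+y_{1}+\dots+y_{n-1}+z),\\
F_{i}(y_{(i)},z)&:=1_{E}(y_{0},z)\prod_{1\leq m<n,\ m\neq i}1_{[0,R]}(y_{m}),\qquad1\leq i<n.
\end{align*}
Then $|E|\lesssim R$ and $\prod_{i<n}\|F_{i}\|_{p_{i}}\lesssim R^{n-1}$.
Let $y\in[1,R-1]^{n}$ and $t=\Sigma y+z$.
If $(y_{0},z)\in E$ and $|t|\geq1$, then $F_{0}(y_{(0)},z)=\operatorname{sgn}t$.
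In the region $|t|\leq2R$ the set of $z$ with $(y_{0},z)\in E$ is $1$-periodic and has density $1/R$.
Therefore
\[
T_{\Sc}(F_{0},\dots,F_{n-1})(y)=\int_{\R}1_{E}(y_{0},z)\,\psi_{\Sc}(t)\operatorname{sgn}t\dif z\geq\frac{cN-C}{R}
\]
with constants $c,C>0$.
It follows that $\|T_{\Sc}(F_{0},\dots,F_{n-1})\|_{1,\infty}\gtrsim NR^{n-1}$.
\end{proof}

\end{document}
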